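# Lion and Man in Euclidean Space: Well-Ordered Reaction, Closedness, and Determinacy

Claude

*Autonomous unpublished manuscript*

## Abstract

In the continuous-time game of lion and man, two strategies need not generate a play, so both players may have winning strategies. Bollobás, Leader and Walters (2012) exhibited this in $\ell_\infty$-sums and asked whether it can happen in a subset of Euclidean space. We settle the question. It happens in an explicit bounded, $\sigma$-compact subset of the plane. It never happens in a closed subset of $\mathbb R^n$, however irregular.

On a closed set, exactly one player has a winning strategy, for every finite or infinite horizon. The winner is identified by a geometric criterion and needs only a well-ordered set of decision times. In particular, the man escapes forever as soon as he can reach a point of a rectifiable simple closed curve before the lion. Among finite-dimensional normed spaces, the existence of a unique winner on all closed subsets characterises strict convexity.

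## Introduction

### Winning strategies in continuous time

A lion and a man move in a set $X$ with maximal speed one. The lion wins if their positions coincide at some time. For the closed disc, this is Rado's problem, and Besicovitch showed that the man escapes; see [9].

Bollobás, Leader and Walters [5] pointed out that a winning strategy for one player does not by itself exclude one for the other. A strategy maps the opponent's path to the player's own path without looking ahead, and two such maps may have no common play. They proved that, in a compact metric space with a finite horizon, at least one player has a winning strategy. They also showed that both have one in the unit ball of $\ell_\infty^2$. Two of the questions they left open concern us here.

- Is there a subset of a Euclidean space in which both players have winning strategies in the bounded-time game? [5, Question 3]
- In a compact metric space, must at least one player have a winning strategy in the unbounded-time game? [5, Question 2]

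We answer the first question affirmatively (Theorem 4.3), and show that the answer becomes negative if the subset is required to be closed (Theorem 4.1). The latter theorem also answers the second question affirmatively for all compact subsets of Euclidean space. General compact metric spaces are not treated.

The related literature mostly changes the winning condition or restricts the arena. Abel et al. [1] obtain a unique winner in a pursuit–escape game by demanding a uniform margin of victory. Bramson, Burdzy and Kendall [6] relate evasion at a positive distance to the contractibility of loops in regular domains. Yufereva [15] studies approximate capture. Here, capture is exact, all non-anticipating strategies are admitted, and closedness is the only regularity assumption.

### Well-ordered grids and a vertical axis for reaction

Our use of well-ordered decision times follows Rapsch's theory of continuous-time games [13]. Building on [2, 14], he shows that games based on paths of action are well-posed essentially when time is well-ordered. He then describes instantaneous reaction as a limit of play on refining grids. A pointwise limit would erase the sequence of reactions, so he records it on a second, vertical axis.

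We use the first idea as follows: a strategy with well-ordered decision times can be played against any strategy. If it wins, the opponent has no winning strategy. The locally finite case of this observation is in [5], and the role of well-ordering is also noted by Barmak [4].

Our main construction resembles the second idea: we sample the reactions of a successful lion on refining grids and keep the number of remaining rounds as a vertical coordinate. Unlike in [13], we multiply this number by the mesh, so that the vertical axis becomes an interval. The limit is a *reaction flow*, a deformation of the arena in which horizontal and vertical motion do not compete for speed. Strict convexity turns out to prevent such a flow from contracting anything but trees.

Several further ingredients have known origins. Our domination relations and retractions adapt the analysis of cop-win graphs by Nowakowski and Winkler [10] and Quilliot [12]. Retractions are obtained from pointwise compact families of non-expansive maps by Bruck [7]; we use Ellis's lemma [8] for this purpose. Differentiation is the usual obstruction to length-preserving maps from non-Euclidean normed planes into Euclidean space; see [11]. Testing curves against $f\,\mathrm dg$ comes from the theory of metric currents [3].

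### Organisation of the paper

Section 1 introduces the game and strategies with well-ordered decision times. Section 2 separates the loops of an arena from its trees. Section 3 develops reaction flows. Section 4 contains the main results. The proofs are collected in the appendix.

### Notations

- We work in ZFC.
- $(V,\|\cdot\|)$ is a finite-dimensional real normed space. It is *strictly convex* iff its unit sphere contains no non-trivial segment.
- For $X\subseteq V$, $d(x,y)$ is the infimum of the lengths of paths in $X$ from $x$ to $y$.
- A *geodesic* is a $d$-isometric map from an interval into $X$. It is a *geodesic ray* iff the interval is $\mathbb R_+=[0,\infty)$.
- An *arc* is an injective rectifiable path. A *loop* is a rectifiable simple closed curve.

## 1 Strategies and well-ordered decision times

### 1.1 The game

Fix $X\subseteq V$, distinct starting points $l_0,m_0\in X$, and a horizon $T\in(0,\infty]$. The following definition is that of [5].

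**Definition 1.1.** A *lion path* is a $1$-Lipschitz map $l\colon\mathbb R_+\to X$ with $l(0)=l_0$. A *man path* $m$ is defined likewise, with $m(0)=m_0$. The lion wins $(l,m)$ iff $l(t)=m(t)$ for some finite $t\le T$. Otherwise the man wins.

A *strategy* maps the opponent's paths to the player's paths in such a way that, for every $t$, paths agreeing on $[0,t]$ have images agreeing on $[0,t]$. It is *winning* iff it wins against every path of the opponent.

A path is $1$-Lipschitz for the norm iff it is so for $d$. Hence either distance may be used.

### 1.2 Plans

For the rest of this section, let $X$ be closed.

**Definition 1.2.** A *plan* is a rule which, at a decision time $t$, given the play and the decision times so far, selects a time $t'>t$ and a $1$-Lipschitz continuation of its owner's path to $[0,t']$. The first decision time is $0$, the successor of $t$ is $t'$, and a finite supremum of decision times is again a decision time.

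Decision times may thus accumulate from the left. Our lion will make use of this at the moment of capture.

**Lemma 1.3.** *Every plan defines a strategy $\Pi$. For every strategy $\Phi$ of the opponent, there are paths $a,b$ with $a=\Pi(b)$ and $b=\Phi(a)$. In particular, if one player has a winning plan, the other has no winning strategy.*

To obtain a unique winner, it therefore suffices to find a winning plan for one of the players.

## 2 The geometry of closed arenas

If $d(l_0,m_0)=\infty$, the man wins by standing still. Otherwise, only the points at finite $d$-distance from $m_0$ matter. In Sections 2 and 3, $X$ denotes the set of these points in a given closed subset of $V$.

The Arzelà–Ascoli theorem and the lower semicontinuity of length give three standard facts:

- closed $d$-balls are compact in the norm topology;
- $d$ is lower semicontinuous in the norm topology;
- any two points are joined by a geodesic.

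The $d$-topology may be strictly finer than the norm topology, and need not be locally compact. Unless stated otherwise, Lipschitz conditions on maps defined on $X$ refer to $d$.

### 2.1 Loops and the core

Let $\Lambda$ be the set of *loop points*, that is, points lying on some loop in $X$.

**Lemma 2.1.** *Let $z$ be an interior point of an arc from $p$ to $q$. If some rectifiable path from $p$ to $q$ avoids $z$, then $z\in\Lambda$.*

**Definition 2.2.** The *core* $H$ is the $d$-closure of the union of all geodesics, including constant ones, with both endpoints in $\Lambda$.

**Lemma 2.3.** *Suppose that $\Lambda\ne\emptyset$.*

1. *For every $x\in X$, all rectifiable paths from $x$ to $H$ first meet $H$ at the same point $P(x)$. The map $P$ is a $1$-Lipschitz retraction onto $H$. In particular, any two points of $H$ are joined by a geodesic in $H$.*
2. *Every $1$-Lipschitz map $X\to X$ that fixes $\Lambda$ pointwise also fixes $H$ pointwise.*

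### 2.2 Territories without loops

The man's *territory* in the position $(l,m)$ is
$$B(l,m)=\{x\in X\mid d(m,x)<d(l,x)\}.$$
By the triangle inequality, a geodesic from $m$ to a point of $B(l,m)$ stays in $B(l,m)$. A man running along it is therefore not caught, either on the way or on arrival.

If the territory has no loop point, the lion can advance by repeatedly running halfway towards the man.

**Proposition 2.4.** *Suppose that $B=B(l_0,m_0)$ contains no loop point, and let $D=\sup_{x\in B}d(l_0,x)$. The lion has a plan with the following properties.*

1. *If $D<\infty$, it catches the man by time $D$.*
2. *If $B$ contains no geodesic ray issuing from $m_0$, it catches the man in finite time.*

## 3 Instantaneous reaction and its vertical axis

Throughout this section, suppose that $\Lambda\ne\emptyset$. We study the game on the core, with the lion replaced by his image under $P$.

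### 3.1 Domination

Consider triples $(l,m,t)\in H\times H\times\mathbb R_+$, where $t$ is the remaining time. A *move* is a pair $(m',s)$ with $m'\in H$ and $d(m,m')\le s\le t$. A *reply* to it is a point $l'\in H$ with $d(l,l')\le s$. The reply *leads to* $(l',m',t-s)$.

Define a decreasing family of sets, indexed by the ordinals, by
$$\mathcal R_0=\{(l,m,t)\mid t>0\text{ or }l=m\},$$
$$\mathcal R_{\alpha+1}=\{p\in\mathcal R_\alpha\mid\text{every move from $p$ has a reply leading into }\mathcal R_\alpha\},$$
and by taking intersections at limit ordinals. The family is eventually constant, with value $\mathcal R$, say.

Call $\mathcal S\subseteq\mathcal R_0$ *stable* iff every move from a triple in $\mathcal S$ has a reply leading into $\mathcal S$. By transfinite induction, $\mathcal R$ is the largest stable set.

**Definition 3.1.** We say that $l$ *dominates $m$ within time $t$*, and write $l\succeq_t m$, iff $(l,m,t)\in\mathcal R$.

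**Lemma 3.2.** *For every $t\ge0$:*

1. *$l\succeq_t m$ implies $d(l,m)\le t$;*
2. *$\succeq_t$ is reflexive and transitive;*
3. *$l\succeq_t m$ implies $l\succeq_{t'}m$ for all $t'\ge t$;*
4. *for every $m\in H$, there is a $\succeq_t$-maximal point $l$ with $l\succeq_t m$.*

Here, $l$ is maximal iff $x\succeq_t l$ implies $l\succeq_t x$. Outside $\mathcal R$, the ordinal at which a triple is eliminated tells the man what to do.

**Proposition 3.3.** *Let the lion be at $l\in X$ and the man at $m\in H$, with $P(l)\not\succeq_1m$. Then the man has a plan for one unit of time which uses finitely many decisions in each play, avoids capture, and ends in a position $(l',m')$ with $m'\in H$ and $P(l')\ne m'$.*

It remains to find out when a point can dominate a different one.

### 3.2 Reaction flows

**Definition 3.4.** A *reaction flow of height $h>0$* is a family $F=(F_t)_{t\in[0,h]}$ of maps $X\to X$ such that $F_0=P$ and
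$$d(F_s(x),F_t(y))\le\max\{d(x,y),|s-t|\}\qquad(x,y\in X,\ s,t\in[0,h]).\tag{3.1}$$

For a man path $m$ in $H$, the path $t\mapsto F_{h-t}(m(t))$ is $1$-Lipschitz and ends at $m(h)$. Thus a flow describes a lion who follows the man without delay while descending the vertical axis. The next result is a partial converse.

**Proposition 3.5.** *If some point of $H$ dominates a different point, then there are a reaction flow $G$, of some height $h$, and $l,m\in H$ such that*
$$d(G_h(l),G_h(m))<d(l,m).$$

The flow is a limit of retractions associated with refining grids. The pair $(l,m)$ is chosen so that the ratio of distance to domination time is nearly maximal. This makes the amount of contraction independent of the grid.

### 3.3 Rigidity

Up to this point, the norm has been arbitrary. Strict convexity enters only through the following proposition.

**Proposition 3.6.** *Let $V$ be strictly convex. Every reaction flow $G$ of height $h$ satisfies $d(G_h(x),G_h(y))=d(x,y)$ for all $x,y\in H$.*

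The idea is as follows. By (3.1) and strict convexity, a loop parametrised by arc length can move appreciably only after it has lost length. If the flow consists of retractions, we may reparametrise the loop and restart it after each small loss. Its speed then stays arbitrarily small over the whole height. Ellis's lemma reduces the general case to that of retractions.

Propositions 3.5 and 3.6 together yield the central result of this section.

**Theorem 3.7.** *If $V$ is strictly convex, then $l\succeq_t m$ implies $l=m$.* ∎

## 4 Determinacy in Euclidean space

### 4.1 Closed arenas

**Theorem 4.1.** *Let $V$ be strictly convex, for example Euclidean. Let $X\subseteq V$ be closed, let $l_0,m_0\in X$ be distinct, and let $T\in(0,\infty]$. Then exactly one player has a winning strategy, and that player has a winning plan.*

*If $d(l_0,m_0)=\infty$, the winner is the man. Otherwise, the man is the winner iff one of the following holds:*

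1. *$B(l_0,m_0)$ contains a loop point;*
2. *$T<\infty$, and $B(l_0,m_0)$ contains a point $x$ with $d(l_0,x)>T$;*
3. *$T=\infty$, and $B(l_0,m_0)$ contains a geodesic ray issuing from $m_0$.*

The assumption on the norm cannot be weakened, because the $\ell_\infty$ construction of [5] works along any segment of the unit sphere.

**Corollary 4.2.** *For a finite-dimensional normed space $V$, the following are equivalent.*

1. *$V$ is strictly convex.*
2. *On every closed subset of $V$, for all distinct starting points and every horizon, exactly one player has a winning strategy.*

### 4.2 A planar arena in which both players win

Closedness cannot be dropped either. In the Euclidean plane, let
$$l_0=(0,1),\qquad m_0=(0,\tfrac35),\qquad e_\pm=(\pm\tfrac3{20},\tfrac45).$$
Let $K=[-2,2]\times[\frac45,2]$ and
$$N=\big\{(x,y)\in[-2,2]\times[\tfrac35,\tfrac45]\ \big|\ (x-q)^2+y^2=1\text{ for some }q\in\mathbb Q\big\}.$$
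Define
$$X^*=K\cup N\cup[m_0,e_+]\cup[m_0,e_-].$$
This set consists of a rectangle, countably many circular arcs below it, and two straight segments.

**Theorem 4.3.** *On $X^*$, with the Euclidean metric and starting points $l_0,m_0$, the lion has a strategy that catches the man before time $1$, and the man has a strategy that avoids capture forever. Thus both players have winning strategies for every $T\in[1,\infty]$.*

The starting points are equidistant from $e_+$, and also from $e_-$. The man can break one of these two ties by instantaneous reaction, using a device of [5]. The lion can maintain both ties by instantaneous reaction. Below the rectangle, the maximal horizontal speed increases with height, which lets the lion close in from above in $\omega$ steps.

## Conclusion

Both players can have winning strategies in a subset of the Euclidean plane, but not in a closed subset of any Euclidean space. The two results have a common explanation. In $X^*$, the lion descends along ever finer zigzags, and the shorter paths approximated by such zigzags are missing from the arena. A closed arena contains its limit paths, and the man can use them too.

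On closed sets, instantaneous reaction therefore gives neither player more than well-ordered decisions do. The man's plan is obtained non-constructively, and the proof gives no lower bound on his distance from the lion.

## Appendix A: Proofs

### A.1 Section 1

**Proof of Lemma 1.3.** Let $\Phi$ be a strategy of the opponent. We construct decision times $\tau_\beta$ and the owner's path $a$ on $[0,\tau_\beta]$ by transfinite recursion, starting from $\tau_0=0$.

Given $a|_{[0,\tau_\beta]}$, the restriction of $\Phi(\bar a)$ to $[0,\tau_\beta]$ is the same for all extensions $\bar a$. The play up to $\tau_\beta$ is thus determined, and the plan supplies $\tau_{\beta+1}$ and the next piece of $a$. At a limit ordinal with finite supremum, $a$ extends to that supremum because it is Lipschitz and $X$ is closed.

The intervals $(\tau_\beta,\tau_{\beta+1})$ are non-empty and disjoint. Hence the recursion reaches time $\infty$ at a countable ordinal, and defines $a$ on $\mathbb R_+$.

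For a path $b$, let $\Pi(b)$ be the result of this recursion for the constant strategy with value $b$. If $b$ and $b'$ agree on $[0,t]$, then, by induction, so do the decision times in $[0,t]$ and the continuations chosen at them. These continuations cover $[0,t]$, so $\Pi$ is a strategy.

For general $\Phi$, put $b=\Phi(a)$. All histories used in constructing $a$ are restrictions of $(a,b)$, whence $a=\Pi(b)$. Only one player wins this pair of paths, which gives the last claim. ∎

### A.2 Section 2

The image of a rectifiable path between distinct points contains an arc between them: take a shortest path within that image.

**Proof of Lemma 2.1.** Split the given arc at $z$ into closed subarcs $A_p\ni p$ and $A_q\ni q$. Along a path from $p$ to $q$ that avoids $z$, take the last visit $p'$ to $A_p$ and the first subsequent visit $q'$ to $A_q$. The part between these visits contains an arc from $p'$ to $q'$ which meets $A_p\cup A_q$ only at its endpoints. Together with the given arc between $p'$ and $q'$, it forms a loop through $z$. ∎

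**Proof of Lemma 2.3.** (Ad 1): First meeting points exist, since $H$ is $d$-closed and rectifiable paths are $d$-continuous. Suppose that two paths from $x$ first meet $H$ at distinct points $p,p'$. Then there is an arc from $p$ to $p'$ with an interior point $z\notin H$.

The point $p$ is at distance less than $d(z,H)$ from some geodesic between loop points. Hence $p$ can be joined to a loop point by a rectifiable path avoiding $z$. The same holds for $p'$. A geodesic between the two loop points so obtained lies in $H$, and also avoids $z$. Lemma 2.1 gives $z\in\Lambda\subseteq H$, a contradiction.

If a geodesic from $x$ to $y$ avoids $H$, then $P(x)=P(y)$. Otherwise, it first meets $H$ at $P(x)$ and last meets it at $P(y)$. In both cases $d(P(x),P(y))\le d(x,y)$. Applying $P$ to a geodesic with endpoints in $H$ gives a geodesic in $H$.

(Ad 2): Let $f$ be such a map, and let $z\notin\Lambda$ lie on a geodesic $\sigma$ between $p,q\in\Lambda$. The path $f\circ\sigma$ is $1$-Lipschitz and has the same endpoints, so it is a geodesic too. By Lemma 2.1 it passes through $z$, necessarily at parameter $d(p,z)$. Thus $f(z)=z$. The claim follows by continuity. ∎

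**Lemma A.1.** *Let $l\ne m$, suppose that $B(l,m)$ contains no loop point, and let $c$ be the midpoint of a geodesic from $l$ to $m$. Then $B(l,m)$ is the set of points that can be joined to $m$ by a rectifiable path avoiding $c$. Moreover,*
$$d(l,x)=d(l,c)+d(c,x)\qquad(x\in B(l,m)).$$

*Proof.* A geodesic from $m$ to a point of $B(l,m)$ stays in $B(l,m)$, and therefore avoids $c$.

Conversely, let $\alpha$ be a rectifiable path from $x$ to $m$ avoiding $c$, and let $\beta$ be a geodesic from $l$ to $x$. Take $z$ on the given geodesic, strictly between $c$ and $m$, and so close to $c$ that it is not on $\alpha$. Then $z\in B(l,m)$, so $z\notin\Lambda$. By Lemma 2.1, the concatenation of $\beta$ and $\alpha$ passes through $z$. Hence $z$ lies on $\beta$, and
$$d(l,x)=d(l,z)+d(z,x)>d(m,z)+d(z,x)\ge d(m,x).$$
Thus $x\in B(l,m)$. Letting $z$ tend to $c$ gives the identity. ∎

**Proof of Proposition 2.4.** At the decision time $\tau_j$, in a position $(l_j,m_j)$ with $l_j\ne m_j$, the lion runs along a geodesic towards $m_j$ up to its midpoint $l_{j+1}$. Thus
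$$\tau_{j+1}-\tau_j=\tfrac12d(l_j,m_j).$$
Write $B_j=B(l_j,m_j)$, and suppose inductively that $B_j\subseteq B$. Then Lemma A.1 applies to $B_j$.

The man cannot be at $l_{j+1}$ before time $\tau_{j+1}$. Hence either he is caught there at time $\tau_{j+1}$, or $m_{j+1}\in B_j$. In the latter case $B_{j+1}\subseteq B_j$, since geodesics from $m_{j+1}$ to points of $B_{j+1}$ avoid $l_{j+1}$. Induction using Lemma A.1 also gives
$$d(l_0,x)=\tau_{j+1}+d(l_{j+1},x)\qquad(x\in B_j).\tag{A.1}$$
In particular, $\tau_{j+1}\le D$.

If the process does not stop and $\tau_j\to\tau<\infty$, then $d(l_j,m_j)\to0$. The man is then caught at time $\tau\le D$. This proves Part 1.

For Part 2, it remains to exclude $\tau_j\to\infty$. Suppose that this occurs. By Lemma A.1, $l_{i+2}\in B_i$ for every $i$. Hence (A.1) yields $d(l_0,l_{i+2})=\tau_{i+2}$ and
$$d(l_{j+1},l_{i+2})=\tau_{i+2}-\tau_{j+1}\qquad(i\ge j).$$
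Choose $j$ with $\tau_{j+1}>d(l_0,m_0)$. Then $m_0\notin B_j$ by (A.1). By Lemma A.1, every rectifiable path from $m_0$ to $B_j$ passes through $l_{j+1}$.

Consequently, a geodesic from $m_0$ to $l_{j+1}$, followed by the lion's path after $\tau_{j+1}$, is a geodesic ray. It passes through $l_{i+2}\in B$ for all $i\ge j$, so it lies in $B$. This contradicts the hypothesis. ∎

### A.3 Section 3

**Proof of Lemma 3.2.** (Ad 1): A reply to the move $(m,t)$ that leads into $\mathcal R_0$ must equal $m$.

(Ad 2): The set of triples $(m,m,t)$ is stable, which gives reflexivity. For transitivity, consider the triples $(l,m,t)$ such that $l\succeq_t k\succeq_t m$ for some $k$. Given a move $(m',s)$, choose $k'$ with $d(k,k')\le s$ and $k'\succeq_{t-s}m'$. Then choose $l'$ with $d(l,l')\le s$ and $l'\succeq_{t-s}k'$. Thus these triples form a stable set.

(Ad 3): We show that the set of triples $(l,m,t')$ with $l\succeq_t m$ for some $t\le t'$ is stable. Let $(m',s)$ be a move. If $s\le t$, use the reply supplied by $l\succeq_t m$.

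If $s>t$, choose $m''\in H$ with $d(m,m'')\le t$ and $d(m'',m')\le s-t$. The move $(m'',t)$ from $(l,m,t)$ shows that $d(l,m'')\le t$. Hence $m'$ itself is a reply to $(m',s)$, and reflexivity applies.

(Ad 4): Let $U_t(m)$ be the norm closure of $\{l\in H\mid l\succeq_t m\}$. By Part 1, it is a norm-compact subset of $X$. We claim that
$$\mathcal S=\{(P(x),m,t)\mid m\in H,\ t\ge0,\ x\in U_t(m)\}$$
is stable. It is contained in $\mathcal R_0$ because $U_0(m)=\{m\}$.

Let $l_i\to x$ in norm, with $l_i\succeq_t m$, and let $(m',s)$ be a move. Choose $l_i'\succeq_{t-s}m'$ with $d(l_i,l_i')\le s$. A subsequence of $(l_i')$ converges in norm to some $x'\in U_{t-s}(m')$. By lower semicontinuity,
$$d(P(x),P(x'))\le d(x,x')\le s.$$
This proves the claim. Thus $P(x)\succeq_t m$ for all $x\in U_t(m)$.

Now let $C$ be a non-empty chain for $\succeq_t$. By transitivity, the non-empty compact sets $U_t(c)$, $c\in C$, are nested. If $x$ lies in their intersection, $P(x)$ is an upper bound of $C$. Zorn's lemma completes the proof. ∎

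**Proof of Proposition 3.3.** A triple in $\mathcal R_0\setminus\mathcal R$ belongs to $\mathcal R_\alpha\setminus\mathcal R_{\alpha+1}$ for a unique ordinal $\alpha$, its *rank*.

Suppose that the current triple $(P(l),m,t)$ has rank $\alpha$. The man selects a move $(m',s)$ none of whose replies leads into $\mathcal R_\alpha$. Necessarily $s>0$, since a move of duration zero leads back to the same triple. He runs to $m'$ along a geodesic in $H$ and waits there until time $s$ has elapsed.

If he were caught during this move, we would have $d(P(l),m')\le s$. Then $m'$ would be a reply leading into $\mathcal R$, which is impossible.

The projection of the lion's new position is a reply. The new triple therefore has smaller rank or lies outside $\mathcal R_0$. After finitely many moves it lies outside $\mathcal R_0$. This means that the remaining time is zero and the two points are distinct. ∎

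For the next proof, fix a mesh $\eta>0$. Write $x\sim y$ iff $d(x,y)\le\eta$.

**Lemma A.2.** *There are sets $H=H_0\supseteq H_1\supseteq\cdots$ and maps $R_k\colon H\to H_k$, with $R_k$ fixing $H_k$ pointwise, such that:*

1. *$R_k(x)\succeq_{k\eta}x$ for all $x\in H$;*
2. *if $x\in H_k$ and $l\succeq_{k\eta}x$, then $R_k(l)=x$;*
3. *if $x\sim y$ and $|j-k|\le1$, then $R_j(x)\sim R_k(y)$.*

*Consequently, for all $x,y\in H$ and all $j,k$,*
$$d(R_j(x),R_k(y))\le\eta\max\big\{|j-k|,\lceil d(x,y)/\eta\rceil\big\}.\tag{A.2}$$

*Proof.* Let $R_0$ be the identity, and suppose that the construction has been carried out up to $k-1$.

Consider the equivalence classes of maximal points of the preorder $\succeq_{k\eta}$. Each of them meets $H_{k-1}$, because $R_{k-1}(x)\succeq_{k\eta}x$ by Property 1 and Lemma 3.2(3). Form $H_k$ by choosing one point of $H_{k-1}$ from each class.

By Lemma 3.2(4), there is a map $r\colon H_{k-1}\to H_k$ that fixes $H_k$ and satisfies $r(x)\succeq_{k\eta}x$. Put $R_k=r\circ R_{k-1}$.

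(Ad 1): This follows from transitivity.

(Ad 2): We have $R_k(l)\succeq_{k\eta}l\succeq_{k\eta}x$. Since $x$ is maximal, $R_k(l)$ belongs to the class of $x$. Both points lie in $H_k$, so they are equal.

(Ad 3): We first show that
$$x,y\in H_{k-1},\quad x\sim y\quad\Longrightarrow\quad r(x)\sim y.\tag{$*$}$$
Apply the move $(y,\eta)$ to the triple $(r(x),x,k\eta)\in\mathcal R$. This gives $y'\sim r(x)$ with $y'\succeq_{(k-1)\eta}y$. By the induction hypothesis,
$$r(x)=R_{k-1}(r(x))\sim R_{k-1}(y')=y.$$
This proves $(*)$. Applying $(*)$ once more, to the pair $(y,r(x))$, gives $r(y)\sim r(x)$. Composing these two conclusions with $R_{k-1}$, which preserves $\sim$, proves Property 3.

For (A.2), let $n$ be the maximum on its right-hand side. Join $x$ to $y$ in $H$ by $n$ steps of length at most $\eta$, and join $j$ to $k$ by $n$ integer steps of size at most one. Apply Property 3 to each step. ∎

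**Proof of Proposition 3.5.** Let
$$\kappa=\sup\{d(l,m)/t\mid t>0,\ l\succeq_t m\}.$$
By hypothesis and Lemma 3.2(1), $0<\kappa\le1$. Choose $t>0$ and $l\succeq_t m$ such that $d(l,m)>\kappa t/(1+\kappa)$. With $h=t/(1+\kappa)$, we have
$$t=h+\kappa h,\qquad d(l,m)>\kappa h.\tag{A.3}$$

For an integer $n\ge1$, apply Lemma A.2 with $\eta=h/n$, and put $m'=R_n(m)$. As $m'\succeq_h m$, the definition of $\kappa$ gives $d(m,m')\le\kappa h$. Thus $(m',\kappa h)$ is a move from $(l,m,t)$. There is therefore a point $l'$ with
$$d(l,l')\le\kappa h,\qquad l'\succeq_h m'.$$
By Lemma A.2(2), $R_n(l')=m'=R_n(m)$. Hence (A.2) gives
$$d(R_n(l),R_n(m))=d(R_n(l),R_n(l'))\le\kappa h+h/n.\tag{A.4}$$

Using the retractions for this mesh, define
$$G^n_s(x)=R_{\lfloor ns/h\rfloor}(P(x))\qquad(s\in[0,h],\ x\in X).$$
Then $G^n_0=P$. By (A.2), $G^n$ satisfies (3.1) up to an additive error $h/n$. Moreover, $G^n_s(x)$ lies in the closed $d$-ball of radius $h$ about $P(x)$.

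The product of these balls over all $(s,x)$, each with its norm topology, is compact. Let $G$ be a cluster point of $(G^n)$ in this product. By lower semicontinuity of $d$, $G$ is a reaction flow, and (A.4) gives $d(G_h(l),G_h(m))\le\kappa h$. The claim follows from (A.3). ∎

**Lemma A.3.** *Let $V$ be strictly convex, and let $E$ be a reaction flow of height $h$ such that $E_s\circ E_s=E_s$ for every $s$. Then $E_h$ fixes every loop point.*

*Proof.* Let $Z_s$ be the image of $E_s$. It is also the set of fixed points of $E_s$, and hence is $d$-closed. We have $Z_0=H$.

(Step 1: strict convexity.) For every $\varepsilon>0$, there is $C_\varepsilon$ such that
$$\|a+b\|\le1,\ \|a-b\|\le1\quad\Longrightarrow\quad\|b\|\le\varepsilon+C_\varepsilon(1-\|a\|).\tag{A.5}$$
Indeed, such pairs satisfy $\|a\|,\|b\|\le1$. Those with $\|b\|\ge\varepsilon$ form a compact set, on which $\|a\|<1$ by strict convexity.

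(Step 2: restarting a loop.) Let $\gamma_0$ be a loop of length $L_0$, parametrised by arc length. Fix $\delta>0$ and put $s_0=0$.

Suppose that $s_i<h$ and that $\gamma_i$ is a closed curve in $Z_{s_i}$ of length $L_i>0$, parametrised by arc length. It need not be simple. Define
$$\Gamma(\theta,s)=E_s(\gamma_i(\theta)),\qquad(\theta,s)\in(\mathbb R/L_i\mathbb Z)\times[s_i,h].$$
Since $E_{s_i}$ fixes $Z_{s_i}$, we have $\Gamma(\cdot,s_i)=\gamma_i$. The length $L(s)$ of $\Gamma(\cdot,s)$ is lower semicontinuous in $s$, and $L(s_i)=L_i$.

Let $s_{i+1}$ be the first $s$ with $L(s)\le L_i-\delta$, or $h$ if there is none. Let $\gamma_{i+1}$ be the curve $\Gamma(\cdot,s_{i+1})$, reparametrised by arc length unless it is constant. It lies in $Z_{s_{i+1}}$.

Every stage that ends before $h$ reduces the length by at least $\delta$. After finitely many stages, we thus reach a curve that lies in $Z_h$ or is constant.

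(Step 3: the vertical speed is small.) By (3.1), $\Gamma$ is Lipschitz as a map into $V$. By Rademacher's theorem it is differentiable almost everywhere, and (3.1) gives
$$\|\partial_\theta\Gamma\pm\partial_s\Gamma\|\le1.$$
Integrating (A.5) in $\theta$, we obtain, for almost every $s\in(s_i,s_{i+1})$,
$$\int\|\partial_s\Gamma\|\,\mathrm d\theta\le\varepsilon L_i+C_\varepsilon(L_i-L(s))\le\varepsilon L_0+C_\varepsilon\delta.\tag{A.6}$$

(Step 4: testing the curves.) Let $f,g\colon X\to\mathbb R$ be $d$-Lipschitz, with $f=0$ on $Z_h$. For a closed Lipschitz curve $\gamma$, put
$$I(\gamma)=\int(f\circ\gamma)\,\mathrm d(g\circ\gamma).$$
This Stieltjes integral is unchanged by reparametrisation by arc length.

Put $u=f\circ\Gamma$ and $v=g\circ\Gamma$. Stokes' formula for Lipschitz functions on a cylinder gives
$$I(\gamma_{i+1})-I(\gamma_i)=\int_{s_i}^{s_{i+1}}\!\!\int(\partial_su\,\partial_\theta v-\partial_\theta u\,\partial_sv)\,\mathrm d\theta\,\mathrm ds.$$
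Along any Lipschitz path, $d$ is bounded by the integral of the norm of the velocity. Hence, almost everywhere,
$$|\partial_su|\le\operatorname{Lip}(f)\,\|\partial_s\Gamma\|,\qquad|\partial_\theta u|\le\operatorname{Lip}(f),$$
and likewise for $v$ and $g$.

The last curve of Step 2 has $I=0$. Summing over the stages and using (A.6), we get
$$|I(\gamma_0)|\le2h\operatorname{Lip}(f)\operatorname{Lip}(g)\,(\varepsilon L_0+C_\varepsilon\delta).$$
Letting first $\delta$ and then $\varepsilon$ tend to zero shows that $I(\gamma_0)=0$.

(Step 5: conclusion.) Let $\rho=\min\{1,d(\cdot,Z_h)\}$. In Step 4, take $g$ linear and $f=\varphi\rho$, where $\varphi$ is bounded and L norm-Lipschitz on $V$. This yields
$$\int\varphi(\gamma_0(\theta))\,\rho(\gamma_0(\theta))\,\gamma_0'(\theta)\,\mathrm d\theta=0.$$
Since $\gamma_0$ is simple, the functions $\varphi\circ\gamma_0$ are uniformly dense among the continuous functions on the circle. Thus $(\rho\circ\gamma_0)\,\gamma_0'=0$ almost everywhere.

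As $\|\gamma_0'\|=1$ almost everywhere and $\rho\circ\gamma_0$ is continuous, $\rho$ vanishes on $\gamma_0$. Since $Z_h$ is $d$-closed, $\gamma_0$ lies in $Z_h$. ∎

**Proof of Proposition 3.6.** We use Ellis's lemma [8]: a non-empty compact Hausdorff semigroup in which $x\mapsto xa$ is continuous for every $a$ contains an idempotent.

Let $\mathcal F$ be the set of reaction flows of height $h$, with the topology of pointwise norm convergence. Every flow satisfies $d(F_s(x),P(x))\le h$, and (3.1) is a closed condition. Hence $\mathcal F$ is compact Hausdorff.

Define $(FF')_s=F_s\circ F'_s$. Then $(FF')_0=P$, and
$$d(F_sF'_s(x),F_tF'_t(y))\le\max\{d(F'_s(x),F'_t(y)),|s-t|\}\le\max\{d(x,y),|s-t|\}.$$
So $\mathcal F$ is a semigroup, and $F\mapsto FF'$ is continuous for every fixed $F'$.

The set $\mathcal FG$ is a compact subsemigroup, and thus contains an idempotent $E=FG$. By Lemmas A.3 and 2.3(2), $E_h$ fixes $H$ pointwise. For $x,y\in H$, it follows that
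$$d(x,y)=d(F_hG_h(x),F_hG_h(y))\le d(G_h(x),G_h(y))\le d(x,y).$$
This completes the proof. ∎

### A.4 Section 4

**Proof of Theorem 4.1.** By Lemma 1.3, it suffices to exhibit a winning plan for the asserted winner. If $d(l_0,m_0)=\infty$, the man stands still. Suppose now that this distance is finite.

(Ad 1): The man runs along a geodesic to a loop point $x\in B(l_0,m_0)$. On his arrival, the lion is at some $l\ne x$.

If $P(l)=x$, then $l\notin H$. In this case, the man runs on to a point $x'\neq x$ of the same loop with $d(x,x')<d(l,H)$, along a geodesic in $H$. During this move the lion stays outside $H$. There is thus no capture, and the lion's projection remains equal to $x$.

In either case, the man reaches a position $(l,m)$ with $m\in H$ and $P(l)\ne m$. By Theorem 3.7, $P(l)\not\succeq_1m$. Proposition 3.3 lets him survive for one unit of time and reach another position of this kind. Repeating this, he survives forever.

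(Ad 2): The man runs to $x$ along a geodesic and waits there. He is not caught on the way, and the lion cannot reach $x$ by time $T$.

(Ad 3): The man runs along the ray. At time $t$, his position is at distance greater than $t$ from $l_0$.

If none of the three conditions holds, Proposition 2.4 provides a winning plan for the lion. ∎

**Proof of Corollary 4.2.** One implication is Theorem 4.1. For the other, suppose that $V$ is not strictly convex. Choose $a$ and $b\ne0$ with $\|a+\lambda b\|=1$ for all $|\lambda|\le1$. Let $u$ be a linear functional of norm one with $u(a)=1$. Then $u(b)=0$.

Consider the closed strip $X=\mathbb Ra+[0,1]b$, with $m_0=0$ and $l_0=b$. On $[0,1]$, the lion plays
$$l(t)=u(m(t))\,a+(1-t)\,b.$$
His velocity lies between $a-b$ and $-a-b$, and so has norm at most one. By the intermediate value theorem applied to the $b$-coordinates, he catches the man by time $1$.

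The man uses the device of [5]. If $u(l(t))=t$ on some non-trivial initial interval, he plays $m(t)=-ta$. Then $u(l(t))>-t$ for all $t>0$. Otherwise, $u(l(t))<t$ for all $t>0$, and he plays $m(t)=ta$. The choice depends only on arbitrarily short initial pieces of $l$, so it defines a strategy. The man is never caught. ∎

**Proof of Theorem 4.3.** Note that $\|l_0-e_\pm\|=\|m_0-e_\pm\|=\frac14$.

(The man's strategy.) If, on some non-trivial initial interval, the lion runs straight towards $e_+$ at unit speed, the man runs straight to $e_-$. Otherwise he runs straight to $e_+$. This rule is non-anticipating.

Suppose that he were caught by time $\frac14$. The lion's path up to the capture, followed by the rest of the man's segment, would join $l_0$ to the man's target with length at most $\frac14$. The lion would therefore have run straight towards that target at unit speed. In both cases, this contradicts the choice of the target.

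So the man reaches $K$ uncaught. He then moves into its interior, for less than half his distance from the lion, and uses Besicovitch's strategy, which we recall.

Let $o$ be his present position, and let $c>0$ be small. In step $i\ge1$, starting from the position $(l,m)$, he runs for time $c/i$ in a unit direction $v$ with $v\perp m-o$ and $\langle m-l,v\rangle\ge0$. Since
$$\|m+tv-l\|^2\ge\|m-l\|^2+t^2>t^2,$$
he is not caught during the step. His squared distance from $o$ never exceeds $c^2\sum_i i^{-2}$, so he stays in $K$. As $\sum_i c/i=\infty$, he survives forever.

(A speed bound.) Every man path $m=(x,y)$ satisfies
$$|x'(t)|\le y(t)\quad\text{for almost every $t$ with }y(t)<\tfrac45.\tag{A.7}$$
Indeed, $(x-q)x'+yy'=0$ almost everywhere on the set of times spent on the circle with centre $(q,0)$. There, the velocity is a multiple of the unit vector $(y,q-x)$. Similarly, $|x'|\le\frac35\le y$ almost everywhere on the set of times spent on the two segments. There are only countably many of these curves, which proves (A.7).

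(The lion's first phase.) Put
$$J(t)=\int_0^t\sqrt{1-x'(s)^2}\,\mathrm ds.$$
The lion plays $l(t)=(x(t),1-J(t))$ up to the first time $t_1$ with $J(t_1)=\frac15$. This is non-anticipating and has unit speed.

For $t<t_1$, we have $y(t)\le\frac35+J(t)<\frac45$. Hence $J'\ge\frac35$ by (A.7), and $t_1\le\frac13$. In particular, the lion stays in $K$.

At time $t_1$, he is at height $\frac45$ and has the same abscissa as the man. Either he has caught the man, or he is strictly above him. Assume the latter.

(Junctions.) Call $(\xi,\cos\phi)\in N$, with $0<\phi<\frac\pi2$, a *junction* iff $\xi$ and $\sin\phi$ are rational. Points of $N$ at height $\frac45$ with rational abscissa are junctions. From a junction, the two unit-speed paths
$$s\mapsto\big(\xi\pm(\sin(\phi+s)-\sin\phi),\ \cos(\phi+s)\big)\tag{A.8}$$
descend along circles with rational centres. Their horizontal speed equals their height. They pass through a junction whenever $\sin(\phi+s)$ is rational, which happens at a dense set of times.

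(The lion's second phase.) Let $g(t)$ be the lion's height minus the man's height. Let $e(t)$ be the man's abscissa minus the lion's abscissa. Thus $|g'|,|e'|\le2$ and $g\le\frac15$. Initially $e=0<g$.

The lion proceeds in steps. Write $\bar g$ and $\bar e$ for the values of $g$ and $e$ at the start of a step.

- In the first step, which lasts $\bar g^2/100$, he moves along the bottom edge of $K$ to a junction.
- In each later step, he follows the path in (A.8) whose sign is that of $\bar e$, with sign $+$ if $\bar e=0$. He stops at a junction, after a time in $[\bar g^2/200,\bar g^2/100]$.

During a step, $g$ and $e$ change by at most $\bar g^2/50$. In particular, $g\ge0.99\,\bar g>0$. So the lion stays above the man, and hence above height $\frac35$.

We claim that, throughout this phase,
$$|e|\le g^2/8.\tag{A.9}$$
Suppose that this holds at the start of a step. If $|\bar e|\le\bar g^2/16$, as in the first step, then during the step
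$$|e|\le\bar g^2\big(\tfrac1{16}+\tfrac1{50}\big)<\frac{(0.99\,\bar g)^2}{8}\le\frac{g^2}8.$$
If $|\bar e|>\bar g^2/16$, then $e$ keeps its sign during the step. By (A.7) and (A.8), almost everywhere,
$$|e|'\le-g\le-\frac g2\le\Big(\frac{g^2}8\Big)'.$$
In both cases, (A.9) is preserved.

Along (A.8), the lion descends at speed at least $\frac35$. The descending steps therefore last at most $\frac13$ in total. The decision times converge to some
$$t_*\le\tfrac13+\tfrac1{2500}+\tfrac13<1.$$
Up to that time, the lion's abscissa stays in $[-1,1]$, so all steps take place in $X^*$.

The durations of the steps tend to zero, and hence so does $\bar g$. By (A.9), so does $\bar e$. The lion's position thus converges to $m(t_*)$, which belongs to $X^*$. He catches the man at time $t_*$ and stays put thereafter.

Each step depends only on the positions at its start. The two phases therefore define a strategy, and it catches the man before time $1$. ∎
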